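\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}

\title{Levels of next to free arrangements and modular flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a free arrangement and $H\in\A$. Abe conjectured that $|\A|-|\A^H|$ is an exponent of $\A$ or exceeds all of them. We disprove this in every rank at least four, by complex arrangements without nontrivial modular flats, and we determine between which exponents this number can lie. We then prove a sharp replacement over any field. For $2\le c\le\max\exp(\A)$, the hyperplanes with $|\A|-|\A^H|\ge c$ outnumber the sum of the exponents that are at least $c$. If they do so by exactly one, they form a modular flat. We also construct a flag of restrictions whose sizes are bounded by the partial sums of the exponents.
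\end{abstract}

\section{Introduction}

We begin with notation; \S2 contains the rest. Let $\K$ be a field, $V=\K^\ell$ with $\ell\ge2$, and $S=\K[x_1,\ldots,x_\ell]$. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. It is assumed to be essential unless we say otherwise. Put
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ (\forall H\in\A)\}.
$$
The arrangement is \textbf{free} with \textbf{exponents} $\exp(\A)=(d_1,\ldots,d_\ell)$ when $D(\A)$ has a homogeneous basis of these degrees. The notation $(d_1,\ldots,d_\ell)_\le$ means that they are listed in increasing order, so $d_1=1$. For $H\in\A$ with restriction $\A^H$, we write
$$
d(H):=|\A|-|\A^H|.
$$

Suppose that $\A$ is free. By \cite{A3}, Theorem 1.4, the deletion $\A\setminus\{H\}$ is free, or plus-one generated with the exponents of $\A$ and \textbf{level} $d(H)-1$. So the position of $d(H)$ among the exponents governs the shape of its minimal free resolution. Abe proposed the following.

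\begin{conj}[\cite{A3}, Conjecture 4.4]
If $\A$ is free with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$ and $H\in\A$, then $d(H)\in\exp(\A)$ or $d(H)>d_\ell$.
\label{conj}
\end{conj}

This holds for $\ell=3$ by \cite{A1}, and when $\A\setminus\{H\}$ is locally free by \cite{A3}, Corollary 4.3. Our first result is a form of it which is true for every free arrangement. Recall that a flat $Y$ is \textbf{modular} if $X+Y$ is a flat for every flat $X$. We call $Y$ \textbf{nontrivial} if $2\le\codim Y\le\ell-1$.

\begin{theorem}[Counting theorem]
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$, and let $d_k<c\le d_{k+1}$ for some $1\le k\le \ell-1$. Put $\A_{\ge c}:=\{H\in\A\mid d(H)\ge c\}$. Then
\begin{equation}
|\A_{\ge c}|\ \ge\ 1+d_{k+1}+\cdots+d_\ell .
\label{ineq}
\end{equation}
If equality holds, then $Y:=\bigcap_{H\in\A_{\ge c}}H$ is a modular flat of dimension $k-1$, the localization $\A_Y$ equals $\A_{\ge c}$, and $\A_Y$ is free in $V/Y$ with exponents $(1,d_{k+1},\ldots,d_\ell)$.
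\label{count}
\end{theorem}

The bound is attained for all exponents and all $c$ (Example \ref{sharp}). By Terao's factorization theorem, both sides of (\ref{ineq}) depend only on the intersection lattice. Hence (\ref{ineq}) is a combinatorial necessary condition for freeness. It has the following consequences.

\begin{cor}
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$.

(1)\,\, There is a partition $\A=\pi_1\sqcup\cdots\sqcup\pi_\ell$ such that $|\pi_i|=d_i$ and $d(H)\ge d_i$ for all $H\in\pi_i$.

(2)\,\, If $d_\ell\ge2$, then at least $d_\ell+1$ hyperplanes satisfy $d(H)\ge d_\ell$. In particular, Conjecture \ref{conj} holds for $\A$ if all the restrictions $\A^H$ have the same size.
\label{partition}
\end{cor}

For a single hyperplane, on the other hand, the conjecture is false. An elementary counterexample, which may be known to specialists, is obtained by attaching a large pencil to a plane arrangement (Example \ref{book}). It has a nontrivial modular flat, so one might hope to save the conjecture by excluding such flats. The next theorem shows that this is not possible.

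\begin{theorem}
(1)\,\, Let $\A$ be free and $H\in\A$. If $d(H)\not\in\exp(\A)$, then at least three exponents are smaller than $d(H)$.

(2)\,\, For all integers $3\le k<\ell$, there are a free arrangement $\A$ in $\CC^\ell$ without nontrivial modular flats and $H\in\A$ such that $\exp(\A)=(d_1,\ldots,d_\ell)_\le$ and
$$
d_k<d(H)<d_{k+1}.
$$
\label{position}
\end{theorem}

Part (1) is a special case of \cite{A3}, Theorem 4.5, and is included to show that (2) covers every possible position.

The method of Theorem \ref{count} also applies to restrictions of higher codimension.

\begin{theorem}
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)_\le$. Then there are flats $X_1\subset\cdots\subset X_\ell=V$ with $\dim X_k=k$ and
$$
|\A^{X_k}|\le d_1+\cdots+d_k\qquad(k=1,\ldots,\ell).
$$
Assume moreover that $|\A^X|\ge d_1+\cdots+d_{\dim X}$ for every nonzero flat $X$. Then the flag can be chosen so that each $\A^{X_k}$ is free with exponents $(d_1,\ldots,d_k)$, and every arrangement with the same intersection lattice as $\A$ is free.
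\label{flag}
\end{theorem}

Flags of free restrictions with these exponents define flag-accuracy in \cite{MRT}, refining \cite{MR}. Theorem \ref{flag} says that one inequality behind this notion holds for all free arrangements.

\begin{rem}
The main motivation for \cite{A3} is Terao's conjecture that freeness depends only on the intersection lattice. Tsujie \cite{Ts} has recently disproved it over $\F_{121}$. The other conjecture in \cite{A3}, that the exponents and level of a plus-one generated arrangement are combinatorial, fails by \cite{AAS}, Proposition 4.1. The present article falls short of Terao's conjecture in characteristic zero: we neither prove nor disprove it, and the results above are more modest.
\end{rem}

In \S2 we collect the known results that we use. In \S3 we compare $d(H)$ with the rank of the low degree derivations along $H$. In \S4 we prove the main results other than Theorem \ref{position} (2), which is proved in \S5. Examples and a question are given in \S6.

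\section{Preliminaries}

Let $L(\A)$ be the intersection lattice, whose elements are the \textbf{flats}. Let $\chi(\A;t)$ be the characteristic polynomial and $Q(\A):=\prod_{H\in\A}\alpha_H$. For a flat $X$, let $\A_X:=\{H\in\A\mid X\subset H\}$ and $\A^X:=\{H\cap X\mid H\in\A\setminus\A_X\}$. Every $\theta\in D(\A)$ restricts to an element $\theta|_X\in D(\A^X)$. The Euler derivation $\theta_E=\sum_i x_i\partial_{x_i}$ is part of a basis whenever $\A$ is free. The lattice, freeness and exponents are unchanged by field extension, so \emph{we assume in the proofs that $\K$ is infinite}. We refer to \cite{OT} for these facts.

\begin{theorem}[Saito's criterion, \cite{Sa}]
Let $\A$ be an arrangement, not necessarily essential, and let $\theta_1,\ldots,\theta_\ell\in D(\A)$ be homogeneous. Then $Q(\A)$ divides $\det(\theta_i(x_j))$. The $\theta_i$ form a basis if and only if this determinant is a nonzero constant multiple of $Q(\A)$. Equivalently, they are $S$-independent and $\sum_i\deg\theta_i=|\A|$.
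\label{Saito}
\end{theorem}

\begin{prop}[\cite{T1}]
For $H\in\A$ there is a homogeneous polynomial $B$ of degree $d(H)-1$ such that $\theta(\alpha_H)\in(\alpha_H,B)$ for all $\theta\in D(\A\setminus\{H\})$.
\label{B}
\end{prop}

\begin{theorem}[Division theorem, \cite{A2}]
If $\A^H$ is free and $\chi(\A^H;t)$ divides $\chi(\A;t)$, then $\A$ is free.
\label{division}
\end{theorem}

For $H\in\A$ and $X\in\A^H$, put $m^H(X):=|\A_X|-1$. Let $D(\A^H,m^H)$ be the module of derivations $\theta$ on $H$ such that $\alpha_X^{m^H(X)}$ divides $\theta(\alpha_X)$ for all $X\in\A^H$.

\begin{theorem}[\cite{Z}]
Let $\theta_E,\theta_2,\ldots,\theta_\ell$ be a homogeneous basis for $D(\A)$ with $\theta_i(\alpha_H)=0$ for $i\ge2$. Then $\theta_2|_H,\ldots,\theta_\ell|_H$ is a basis for $D(\A^H,m^H)$.
\label{Ziegler}
\end{theorem}

The last fact is standard, and holds without essentiality.

\begin{lemma}
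Let $v\in V$, and let $X$ be the smallest flat of $\A$ containing $v$. Then $\{\theta(v)\mid\theta\in D(\A)\}=X$, where derivations are regarded as vector fields.
\label{values}
\end{lemma}

\noindent
\textbf{Proof}. If $v\in H$, then $\theta(\alpha_H)$ vanishes at $v$, so $\theta(v)\in H$. Conversely, for $u\in X$, the derivation $Q(\A\setminus\A_X)\partial_u$ lies in $D(\A)$, and its value at $v$ is a nonzero multiple of $u$. \owari

\section{Low degree derivations along a hyperplane}

In this section and the next, $\A$ is free with a homogeneous basis $\theta_1=\theta_E,\theta_2,\ldots,\theta_\ell$ of degrees $d_1\le\cdots\le d_\ell$. We put $s_k:=d_1+\cdots+d_k$, so that $s_\ell=|\A|$.

The relation in the next lemma is the one behind \cite{A3}, Theorem 1.4. Our approach is to use it for all hyperplanes at once. For a related viewpoint, through residues of logarithmic forms, see \cite{AM}.

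\begin{lemma}
Let $H\in\A$ and $d(H)<d_{k+1}$. Then $\theta_1|_H,\ldots,\theta_k|_H$ are linearly dependent over $S/\alpha_HS$.
\label{dependent}
\end{lemma}

\noindent
\textbf{Proof}. Subtracting multiples of $\theta_E$ does not affect the statement, so we may assume that $\theta_i(\alpha_H)=0$ for $i\ge2$. Put $Q':=\prod_{X\in\A^H}\alpha_X^{m^H(X)-1}$. Then $Q'\theta_E|_H$ is a nonzero element of $D(\A^H,m^H)$ of degree $1+(|\A|-1)-|\A^H|=d(H)$. By Theorem \ref{Ziegler},
\begin{equation}
Q'\theta_E|_H=\sum_{i\ge2,\ d_i\le d(H)}f_i\,\theta_i|_H
\label{rel}
\end{equation}
for some $f_i\in S/\alpha_HS$. Only indices $i\le k$ occur in the sum. \owari
\medskip

Fix $1\le k\le\ell-1$ and put $p:=\ell-k$. Let $\A_0$ be the set of $H\in\A$ on which $\theta_1,\ldots,\theta_k$ become dependent, and let $\A_1:=\A\setminus\A_0$. Writing $\iota$ for contraction, define the polynomial $p$-form
$$
\Omega:=\iota_{\theta_k}\cdots\iota_{\theta_1}(dx_1\wedge\cdots\wedge dx_\ell).
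$$
Up to sign, its coefficients are the maximal minors of $(\theta_i(x_j))_{i\le k}$. They have degree $s_k$, and $\alpha_H$ divides all of them exactly when $H\in\A_0$. Hence $P:=\Omega/Q(\A_0)$ is a nonzero polynomial $p$-form.

\begin{prop}
(1)\,\, The coefficients of $P$ have degree $e:=|\A_1|-(d_{k+1}+\cdots+d_\ell)$, and $e\ge1$.

(2)\,\, $\iota_{\theta_i}P=0$ for $i\le k$, and $P(\theta_{k+1},\ldots,\theta_\ell)$ is a nonzero constant multiple of $Q(\A_1)$.

(3)\,\, $d\alpha_H\wedge P\equiv0$ modulo $\alpha_H$ for every $H\in\A_1$.
\label{P}
\end{prop}

\noindent
\textbf{Proof}. The first part of (2) is clear. The second follows from Theorem \ref{Saito}, because $\Omega(\theta_{k+1},\ldots,\theta_\ell)=\det(\theta_i(x_j))$.

The degree in (1) is $s_k-|\A_0|=e$. We have $\iota_{\theta_E}P=0$, and this is impossible for a nonzero $p$-form with constant coefficients, as $p\ge1$. Hence $e\ge1$.

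Finally, $d\alpha_H\wedge\Omega$ is a combination of polynomial forms with coefficients $\pm\theta_i(\alpha_H)$, so it is divisible by $\alpha_H$. For $H\in\A_1$, the form $\alpha_H$ does not divide $Q(\A_0)$, which gives (3). \owari

\section{Proofs of main results}

\noindent
\textbf{Proof of Theorem \ref{count}}. Since $c\le d_{k+1}$, Lemma \ref{dependent} gives $\A_1\subset\A_{\ge c}$. So (\ref{ineq}) follows from Proposition \ref{P} (1).

Assume that equality holds. Then $\A_1=\A_{\ge c}$ and $e=1$. The Koszul complex of $x_1,\ldots,x_\ell$ is exact in positive homological degrees, and $\iota_{\theta_E}P=0$. Hence
$$
P=\iota_{\theta_E}\eta
$$
for a nonzero $(p+1)$-form $\eta$ with constant coefficients.

Let $H\in\A_1$ and $\alpha:=\alpha_H$. Take coordinates of which $\alpha$ is one, and write $\eta=d\alpha\wedge\eta'+\eta''$, where $\eta'$ and $\eta''$ do not involve $d\alpha$. Then $d\alpha\wedge P\equiv d\alpha\wedge\iota_{\theta_E}\eta''$ modulo $\alpha$. The form $\iota_{\theta_E}\eta''$ involves neither $\alpha$ nor $d\alpha$, so it vanishes by Proposition \ref{P} (3). Thus $\eta''=0$, and $\eta=d\alpha\wedge\eta'$.

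Next we show that $\eta$ is decomposable, i.e., a wedge product of linear forms. Let $v$ be a point with $Q(\A)(v)\ne0$. The form $P(v)$ is a scalar multiple of an iterated contraction of the volume form, so it is decomposable. So is its restriction to the subspace $H$, which is $\alpha(v)\eta'|_H$. Hence $\eta=d\alpha\wedge\eta'$ is decomposable. After a change of coordinates,
$$
\eta=dx_1\wedge\cdots\wedge dx_{p+1},\qquad Y':=\{x_1=\cdots=x_{p+1}=0\}.
$$
Every $H\in\A_1$ contains $Y'$, because $d\alpha_H\wedge\eta=0$.

Let $2\le i\le k$. The equation $\iota_{\theta_i}\iota_{\theta_E}\eta=0$ says that $x_a\theta_i(x_b)=x_b\theta_i(x_a)$ for all $a,b\le p+1$. Since $p+1\ge2$, there is $g_i\in S$ with $\theta_i(x_a)=g_ix_a$ for all $a\le p+1$. Replacing $\theta_i$ by $\theta_i-g_i\theta_E$, we may assume that
\begin{equation}
\theta_i(v)\in Y'\qquad(2\le i\le k,\ v\in V).
\label{vertical}
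\end{equation}

For $j\in J:=\{1,k+1,\ldots,\ell\}$, put $\bar\theta_j:=\sum_{a\le p+1}\theta_j(x_a)\partial_{x_a}$. These derivations are tangent to each $H\in\A$ containing $Y'$. By Proposition \ref{P} (2),
$$
\det(\theta_j(x_a))_{j\in J,\ a\le p+1}=\eta(\theta_E,\theta_{k+1},\ldots,\theta_\ell)
$$
is a nonzero constant multiple of $Q(\A_1)$. Theorem \ref{Saito} now shows two things. First, every $H\in\A$ containing $Y'$ belongs to $\A_1$. Second, the $\bar\theta_j$ together with $\partial_{x_{p+2}},\ldots,\partial_{x_\ell}$ form a basis for $D(\A_1)$. Exactly $\ell-p-1$ of these have degree zero, so $\dim\bigcap_{H\in\A_1}H=\ell-p-1=k-1$. Hence $Y=Y'$ and $\A_Y=\A_1$, and the exponents are as stated.

It remains to show that $Y$ is modular. Let $X\in L(\A)$, and choose $v\in X$ lying in no smaller flat. By Lemma \ref{values} and (\ref{vertical}),
$$
X+Y=\langle\theta_j(v)\mid j\in J\rangle+Y=\langle\bar\theta_j(v)\mid j\in J\rangle+Y=\{\theta(v)\mid\theta\in D(\A_1)\}.
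$$
By Lemma \ref{values} for $\A_1$, the last space is a flat of $\A_1$, hence of $\A$. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{partition}}. Order the hyperplanes by increasing $d(H)$, and cut the list into consecutive blocks of sizes $d_1,\ldots,d_\ell$. If $d_i\ge2$, then (\ref{ineq}) with $c=d_i$ shows that the last $d_i+\cdots+d_\ell$ hyperplanes have $d(H)\ge d_i$. If $d_i=1$, there is nothing to check. This proves (1), and (2) follows from the case $c=d_\ell$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{position} (1)}. For $\ell=2$ we always have $d(H)=d_2$, so let $\ell\ge3$. Suppose that $d(H)$ is not an exponent and that $d(H)<d_3$. Then (\ref{rel}) shows that $d_2<d(H)$ and that $\theta_2|_H$ is proportional to $\theta_E|_H$. Since $\dim H\ge2$, the factor is a polynomial. Thus $\theta_2=g\theta_E+\alpha_H\theta'$ with $g\in S$ and $\theta'\in D(\A\setminus\{H\})$ of degree $d_2-1<d(H)-1$. By Proposition \ref{B}, $\theta'\in D(\A)$. This is impossible, since $\theta_E$ and $\theta_2$ belong to a basis. \owari
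\medskip

\noindent
\textbf{Proof of Theorem \ref{flag}}. Consider the following property of a flat $X$:
\begin{itemize}
\item[$(*)$] for each $k\le\dim X$, either $|\A^X|\le s_k$, or $\theta_1|_X,\ldots,\theta_k|_X$ are independent.
\end{itemize}
It holds for $X=V$. By Theorem \ref{Saito}, it implies that $|\A^X|\le s_{\dim X}$. So it suffices to show that every $X$ with $(*)$ and $\dim X\ge2$ contains some $X'\in\A^X$ with $(*)$.

If $|\A^X|\le s_1$, any $X'$ will do. Otherwise, let $k<\dim X$ be the largest index with $|\A^X|>s_k$. Then $\theta_1|_X,\ldots,\theta_k|_X$ are independent, so their coefficient matrix has a nonzero maximal minor, of degree $s_k$. As $|\A^X|>s_k$, this minor does not vanish identically on some $X'\in\A^X$. Then $\theta_1|_{X'},\ldots,\theta_k|_{X'}$ are independent. For $k<k'\le\dim X'$ we have $|\A^{X'}|\le|\A^X|\le s_{k'}$. Hence $X'$ satisfies $(*)$.

Under the additional assumption, $|\A^{X_m}|=s_m>s_{m-1}$ for each $m\ge2$. So the index chosen at $X_m$ is $m-1$, and $\theta_1,\ldots,\theta_{m-1}$ are independent on $X_{m-1}$. By Theorem \ref{Saito} they form a basis for $D(\A^{X_{m-1}})$. Terao's factorization theorem then gives $\chi(\A^{X_{m-1}};t)\mid\chi(\A^{X_m};t)$ for all $m$. This condition depends only on $L(\A)$, and it implies freeness by Theorem \ref{division}. \owari

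\section{Counterexamples without modular flats}

Let $\K=\CC$ and $\ell\ge3$. Fix an integer $h\ge1$, and a number $q\in\CC^*$ which is not a root of unity. Let $\mu_h$ be the group of $h$-th roots of unity. For subsets $J_1,\ldots,J_{\ell-1}\subset\mu_h$ of sizes $j_1,\ldots,j_{\ell-1}$, define $\A$ by
\begin{equation}
Q(\A)=\prod_{a=1}^\ell x_a\prod_{1\le a<b\le\ell}(x_a^h-x_b^h)(x_a^h-q^hx_b^h)\prod_{i=1}^{\ell-1}\prod_{\zeta\in J_i}(qx_i-\zeta x_{i+1}).
\label{family}
\end{equation}

\begin{theorem}
(1)\,\, $\A$ is free with $\exp(\A)=(1,\ \ell h+1+j_1,\ \ldots,\ \ell h+1+j_{\ell-1})$.

(2)\,\, For $H=\{x_1=x_\ell\}$, we have $d(H)=\ell h+1+j_1+j_{\ell-1}$.

(3)\,\, If $j_i<h$ for all $i$, then $\A$ has no nontrivial modular flat.
\label{familythm}
\end{theorem}

The ingredients of (1) come from earlier work. We start from a multiplicative analogue of the Shi arrangement; see \cite{STT} for the freeness of such analogues, and \cite{Ath} for the counting argument below. We choose a basis like the simple-root basis of \cite{AT}, by the argument of \cite{ABCHT}. We then pull it back by a power map, as is done for $\ell=3$ in \cite{AAS}.

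Put $u:=q^h$. For positive integers $w_1,\ldots,w_m$ with sum $W$, let $\B(w_1,\ldots,w_m)$ be the arrangement in $\CC^m$ consisting of the coordinate hyperplanes and of
$$
x_a=u^sx_b\qquad(a<b,\ 1-w_a\le s\le w_b).
$$

\begin{lemma}
$\B(w_1,\ldots,w_m)$ is free with exponents $(1,W+1,\ldots,W+1)$.
\label{Shi}
\end{lemma}

\noindent
\textbf{Proof}. First we compute the characteristic polynomial. The lattice depends only on which cycles of equations $x_a=u^sx_b$ have total exponent zero. So it is unchanged if we replace $\CC$ by a large prime field with $N+1$ elements, and $u$ by a primitive root. The value $\chi(N+1)$ is then the number of points of the complement.

Taking logarithms, we count $(y_1,\ldots,y_m)\in(\Z/N)^m$ such that $y_b-y_a\not\in[-w_b,w_a-1]$ for $a<b$. This means that the arcs $[y_a,y_a+w_a-1]$ are disjoint, and that the labels increase along any run of adjacent arcs. There are $N-W$ empty places, hence $N-W$ gaps between consecutive empty places. Choose $y_1$, and assign each of the other arcs to a gap; this determines the configuration. So the count is $N(N-W)^{m-1}$, and $\chi(t)=(t-1)(t-1-W)^{m-1}$.

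Now restrict to $x_1=u^{w_2}x_2$. For $b\ge3$ we obtain the equations $x_2=u^sx_b$ with
$$
s\in[1-w_1-w_2,\ w_b-w_2]\cup[1-w_2,\ w_b]=[1-w_1-w_2,\ w_b].
$$
So the restriction is $\B(w_1+w_2,w_3,\ldots,w_m)$, which has the same $W$. Induction on $m$ and Theorem \ref{division} give freeness. The exponents are the roots of $\chi$. \owari
\medskip

Let $\B:=\B(1,\ldots,1)$ in $\CC^\ell$. For $1\le i<\ell$, let $\alpha_i:=ux_i-x_{i+1}$ and $H_i:=\ker\alpha_i$.

\begin{lemma}
$D(\B)$ has a basis $\theta_E,\psi_1,\ldots,\psi_{\ell-1}$ such that $\deg\psi_i=\ell+1$, and $\psi_i$ is tangent to $H_{i'}$ for all $i'\ne i$.
\label{basis}
\end{lemma}

\noindent
\textbf{Proof}. By Lemma \ref{Shi}, there is a basis $\theta_E,\theta_2,\ldots,\theta_\ell$ with $\deg\theta_j=\ell+1$. Let $U$ be the $\CC$-span of $\theta_2,\ldots,\theta_\ell$.

On $H_i$, the four hyperplanes of $\B$ involving only $x_i$ and $x_{i+1}$ coincide. For each other index $b$, exactly two of the four hyperplanes relating $x_b$ to $x_i$ or $x_{i+1}$ coincide. There are no further coincidences. Hence $|\B|-|(\B\cup\{H_i\})^{H_i}|=3+(\ell-2)=\ell+1$. By Proposition \ref{B}, there are a polynomial $B_i$ of degree $\ell+1$ and a linear function $\phi_i$ on $U$ such that
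$$
\theta(\alpha_i)\equiv\phi_i(\theta)B_i\pmod{\alpha_i}\qquad(\theta\in U).
$$

The point $v=(1,u,\ldots,u^{\ell-1})$ lies on every $H_i$ and on no hyperplane of $\B$. By Lemma \ref{values}, the vectors $v,\theta_2(v),\ldots,\theta_\ell(v)$ form a basis of $V$. The $\alpha_i$ form a basis of $(V/\CC v)^*$. So the matrix $(\theta_j(\alpha_i)(v))=(\phi_i(\theta_j)B_i(v))$ is invertible. Hence the $\phi_i$ form a basis of $U^*$, and we take the dual basis. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{familythm}}. (1) A derivation $\sum_ax_ag_a\partial_{x_a}$ is tangent to $x_a=\gamma x_b$, where $\gamma\neq0$, if and only if $x_a-\gamma x_b$ divides $g_a-g_b$. Write $\psi_i=\sum_ax_ag_{ia}\partial_{x_a}$ with $\deg g_{ia}=\ell$, and put
$$
\tilde\psi_i:=\prod_{\zeta\in J_i}(qx_i-\zeta x_{i+1})\cdot\sum_ax_a\,g_{ia}(x_1^h,\ldots,x_\ell^h)\,\partial_{x_a}.
$$
By Lemma \ref{basis}, $\tilde\psi_i\in D(\A)$. The derivations $\theta_E,\tilde\psi_1,\ldots,\tilde\psi_{\ell-1}$ are independent, because the substitution $x_a\mapsto x_a^h$ is injective on $S$. Their degrees add up to
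$$
1+(\ell-1)(\ell h+1)+\sum_ij_i=|\A|,
$$
so Theorem \ref{Saito} applies.

(2) For $a\neq b$, let $G_{ab}$ be the set of $\gamma\in\CC^*$ such that $\{x_a=\gamma x_b\}\in\A$. The $2h+2$ hyperplanes involving only $x_1$ and $x_\ell$, of which $H$ is one, contribute a single element to $\A^H$. For $1<b<\ell$, the number of coincidences among hyperplanes involving $x_b$ is $|G_{1b}\cap G_{\ell b}|$. We have
$$
G_{1b}=\mu_h\cup q\mu_h,\qquad G_{\ell b}=\mu_h\cup q^{-1}\mu_h,
$$
except that $G_{12}$ contains $j_1$ further elements, all in $q^{-1}\mu_h$, and $G_{\ell,\ell-1}$ contains $j_{\ell-1}$ further elements, all in $q\mu_h$. Therefore
$$
d(H)=(2h+1)+(\ell-2)h+j_1+j_{\ell-1}.
$$

(3) Suppose that $Y$ is a nontrivial modular flat. Let $Z$ be the set of $a$ such that $x_a$ vanishes on $Y$. Since $Y\ne0$, there is an index $b\not\in Z$.

Assume first that $Z$ contains two indices $a\neq a'$. For $\gamma\in G_{ab}$ and $\gamma'\in G_{a'b}$, consider the flat $X=\{x_a=\gamma x_b,\ x_{a'}=\gamma'x_b\}$. Then $X+Y$ is the hyperplane $x_a=(\gamma/\gamma')x_{a'}$, so $\gamma/\gamma'\in G_{aa'}$. The quotients $\gamma/\gamma'$ fill at least three cosets of $\mu_h$. But $|G_{aa'}|<3h$ by assumption, a contradiction.

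Assume next that $|Z|\le1$. Since $\codim Y\ge2$, there are standard basis vectors $e_a,e_{a'}$ which are independent modulo $Y$. At most one hyperplane of the form $x_a=\gamma x_{a'}$ with $\gamma\neq0$ contains $Y$, since otherwise $a,a'\in Z$. Choose $\gamma\in G_{aa'}$ for which it does not, and let $X$ be the flat spanned by $\gamma e_a+e_{a'}$. A hyperplane of $\A$ containing both $X$ and $Y$ then involves neither $x_a$ nor $x_{a'}$. So the flat $X+Y$ contains $e_a$ and $e_{a'}$. This contradicts $\dim(X+Y)\le\dim Y+1$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{position} (2)}. In (\ref{family}), take $h=4$ and $j_1=j_{\ell-1}=1$. Among the other $\ell-3$ numbers $j_i$, let $k-3$ be equal to $0$ and $\ell-k$ be equal to $3$. By Theorem \ref{familythm}, $\A$ is free and has no nontrivial modular flat, and $d(H)=4\ell+3$. Exactly $k$ exponents are at most $4\ell+2$, and the others are equal to $4\ell+4$. \owari

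\section{Examples}

\begin{example}
Let $2\le d_2\le\cdots\le d_\ell$, and choose $C_i\subset\K$ with $|C_i|=d_i$. Define $\A$ by
$$
Q(\A)=x_1\prod_{i=2}^\ell\prod_{\gamma\in C_i}(x_i-\gamma x_1).
$$
The derivations $\theta_E$ and $\prod_{\gamma\in C_i}(x_i-\gamma x_1)\partial_{x_i}$ form a basis, so $\exp(\A)=(1,d_2,\ldots,d_\ell)$. We have $d(H)=d_i$ for $H=\{x_i=\gamma x_1\}$, and $d(H)=1+\sum_{i\ge2}(d_i-1)\ge d_\ell$ for $H=\{x_1=0\}$. So (\ref{ineq}) is an equality for every $c$.
\label{sharp}
\end{example}

\begin{example}
Let $\A$ be the real arrangement of nine hyperplanes defined by
$$
Q(\A)=z\,x(x-z)\,y(y-z)\,w(w-x)(w-2x)(w-3x).
$$
A basis for $D(\A)$ is given by $\theta_E$, $(x-z)(x\partial_x+w\partial_w)$, $y(y-z)\partial_y$ and $w(w-x)(w-2x)(w-3x)\partial_w$. So $\exp(\A)=(1,2,2,4)$, while $d(H)=3$ for $H=\{z=0\}$. This already contradicts Conjecture \ref{conj}. Here $\A_{\ge4}$ consists of the five hyperplanes through $Y=\{x=w=0\}$. Thus (\ref{ineq}) is an equality for $c=4$, and $Y$ is modular by Theorem \ref{count}.
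\label{book}
\end{example}

\begin{example}
In (\ref{family}), take $\ell=4$, $h=4$ and $(j_1,j_2,j_3)=(1,3,1)$. Then $\A$ has $57$ hyperplanes and no nontrivial modular flat, $\exp(\A)=(1,18,18,20)$, and $d(H)=19$. By \cite{A3}, Theorem 1.4, there is a minimal free resolution
$$
0\rightarrow S[-19]\rightarrow S[-1]\oplus S[-18]^{\oplus3}\oplus S[-20]\rightarrow D(\A\setminus\{H\})\rightarrow0.
$$
\end{example}

To obtain a counterexample from (\ref{family}) with this $H$ we need $h\ge3$, so these counterexamples are not given by real equations. This leaves the following open.

\begin{Question}
Does Conjecture \ref{conj} hold for real free arrangements without nontrivial modular flats?
\end{Question}

\begin{thebibliography}{ABCHT}

\bibitem[A1]{A1} T. Abe, Roots of characteristic polynomials and intersection points of line arrangements. \textit{J. Singul.} \textbf{8} (2014), 100--116.

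\bibitem[A2]{A2} T. Abe, Divisionally free arrangements of hyperplanes. \textit{Invent. Math.} \textbf{204} (2016), 317--346.

\bibitem[A3]{A3} T. Abe, Plus-one generated and next to free arrangements of hyperplanes. \textit{Int. Math. Res. Not.} \textbf{2021}, no. 12, 9233--9261. Numbering follows the 2018 arXiv version.

\bibitem[ABCHT]{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, The freeness of ideal subarrangements of Weyl arrangements. \textit{J. Eur. Math. Soc.} \textbf{18} (2016), 1339--1348.

\bibitem[AM]{AM} T. Abe and S. Murai, Residue ideals of hyperplane arrangements. arXiv:2606.16091.

\bibitem[AT]{AT} T. Abe and H. Terao, Simple-root bases for Shi arrangements. \textit{J. Algebra} \textbf{422} (2015), 89--104.

\bibitem[AAS]{AAS} C. Anghel, C. Anghel and R. Stan, Counterexamples to the generalized Terao conjecture for 21 lines. arXiv:2612.11666.

\bibitem[Ath]{Ath} C. A. Athanasiadis, Characteristic polynomials of subspace arrangements and finite fields. \textit{Adv. Math.} \textbf{122} (1996), 193--233.

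\bibitem[MR]{MR} P. M\"ucksch and G. R\"ohrle, Accurate arrangements. \textit{Adv. Math.} \textbf{383} (2021), 107702.

\bibitem[MRT]{MRT} P. M\"ucksch, G. R\"ohrle and T. N. Tran, Flag-accurate arrangements. \textit{Innov. Incidence Geom.} \textbf{21} (2024).

\bibitem[OT]{OT} P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}. Springer, 1992.

\bibitem[Sa]{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 265--291.

\bibitem[STT]{STT} D. Suyama, M. Torielli and S. Tsujie, Freeness of hyperplane arrangements associated with gain graphs. Preprint.

\bibitem[T]{T1} H. Terao, Arrangements of hyperplanes and their freeness I, II. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 293--320.

\bibitem[Ts]{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane arrangements over $\F_{121}$. arXiv:2611.35004.

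\bibitem[Z]{Z} G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. \textit{Contemp. Math.} \textbf{90} (1989), 345--359.

\end{thebibliography}

\end{document}
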